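\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}
\newcommand\av[2]{\langle #1,#2\rangle}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}

\title[Occupation measures and file-sharing networks]{Occupation measures and the stability of linear file-sharing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leskel\"a, Robert and Simatos determined the stability region of a network in which a file of two chunks is downloaded sequentially. Their proof rests on estimates for interacting branching processes. This paper gives a short proof of the whole result that uses none of these estimates. A limit of occupation measures shows that, for all values of the parameters, the capacity of the network is the smaller of the throughputs of two saturated systems. Two explicit test functions, one linear and one logarithmic, then separate the three regimes of the theorem. The single-chunk network is handled by the same argument.
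\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a file-sharing network, users who have obtained a piece of a file upload it to others, so the service capacity depends on the population. The basic question is how large a flow of requests such a network can sustain.

Leskel\"a, Robert and Simatos~\cite{LRS} answered this question for a file made of two chunks that are retrieved in a fixed order. The state $(x,y,z)\in\N^3$, where $\N=\{0,1,\dots\}$, counts the users with no chunk, with the first chunk only, and with both chunks. For positive parameters $\lambda,\mu_1,\mu_2,\nu$, the transitions are
\begin{equation}\label{eq:Q}
(x,y,z)\longrightarrow
\begin{cases}
(x+1,y,z)&\text{at rate }\lambda,\\
(x-1,y+1,z)&\text{at rate }\mu_1(y\vee1)\ind{x>0},\\
(x,y-1,z+1)&\text{at rate }\mu_2(z\vee1)\ind{y>0},\\
(x,y,z-1)&\text{at rate }\nu z.
\end{cases}
\end{equation}
Their main result, \cite[Proposition~5.2]{LRS}, has three regimes. If $\mu_1>\mu_2-\nu>0$, the network is ergodic for every $\lambda$. If $\mu_2-\nu>\mu_1$, the system obtained by making the first queue infinite is ergodic, and its throughput $\lambda^S$ separates ergodicity from transience. If $\nu>\mu_2$, the threshold is an explicit constant $\lambda^*$. The precise statement is Theorem~\ref{thm:main} below.

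The proof in~\cite{LRS} treats the second queue as a Yule process killed at the birth times of the third. It uses a survival criterion for this process, limit theorems for branching processes, a negative-moment estimate for the number of births, and an embedded autoregressive chain. A multi-step Foster criterion is then checked region by region, in detail for the first regime and in outline for the other two. We know of no other proof. For related models with random contacts between users, see Norros et al.~\cite{Norros} and Hajek and Zhu~\cite{Hajek}.

\medskip
\noindent
{\bf Occupation Measures.}
The proof given here starts from the fact that users cannot leave faster than they arrive, so the time average of $\nu z$ has mean at most $\lambda$. If the network is not ergodic, its time-averaged distribution must therefore escape to infinity through $x$ or through $y$. The part that escapes through $x$ alone is invariant for the system with an infinite first queue. The rest is invariant for the system with an infinite second queue. Hence $\lambda$ is at least a convex combination of the throughputs $\lambda^S$ and $\lambda^*$ of these systems. This argument is the same in all regimes and does not require any knowledge of their transient behavior.

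It remains to prove that $\lambda^S$ is infinite when $\mu_1>\mu_2-\nu$, and that the first of the two systems is ergodic when $\mu_1<\mu_2-\nu$. This is done by computing the drifts of
\[
y-az-b\qquad\text{and}\qquad \log(1+y+z)-c\log(1+z)+Ks^z
\]
for suitable constants. These two computations replace the analysis of branching processes. The auxiliary results of~\cite{LRS}, which have their own interest, are neither used nor reproved.

The general ideas are not new. Limits of occupation measures go back to Krylov and Bogolyubov~\cite{KB}. Testing the invariant measures carried by a boundary is the basis of stochastic persistence theory, see Schreiber et al.~\cite{SBA} and Bena\"im~\cite{Benaim}. Systems with infinite queues are the induced chains of Malyshev and Menshikov, see Fayolle et al.~\cite{FMM}. They yield stability criteria under monotonicity assumptions in Baccelli and Foss~\cite{BF} and Borst et al.~\cite{BJL}, and for chains with an autonomous component in Foss et al.~\cite{FST}. The saturated systems and the thresholds used below are those of~\cite{LRS}, and the transience arguments stay close to that paper. What is new is the proof of ergodicity for this network, together with the two test functions.

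Section~\ref{sec:occ} recalls the textbook facts that are used and introduces the occupation measures. Section~\ref{sec:sat} studies the saturated systems. Section~\ref{sec:one} recovers the results of~\cite{LRS} for a single chunk, and is not needed for the main theorem, which is proved in Section~\ref{sec:two}.

\section{Occupation Measures}\label{sec:occ}

The integral of a function $h$ against a measure $m$ is written $\av{m}{h}$. The sum of the coordinates of $u\in\N^d$ is written $|u|$, and its last coordinate is always called $z$. Ergodic means positive recurrent.

Let $(U(t))$ be an irreducible Markov jump process on $\N^d$ with generator $G$. Assume that a jump changes each coordinate, and also $|u|$, by at most one, and that the total jump rate at $u$ is at most a constant times $1+|u|$. The networks and saturated systems of this paper are all of this kind. The process $(1+|U(t)|)$ is dominated by a linear pure birth process, which has a finite mean. So there is no explosion, and Dynkin's formula
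\begin{equation}\label{eq:Dynkin}
\E_u f(U(t))-f(u)=\int_0^t\E_u\, Gf(U(v))\,dv
\end{equation}
holds for every Lipschitz function $f$ on $\N^d$, in particular for every bounded one.

We use four standard facts. See Norris~\cite[Chapter~3]{Norris} and Br\'emaud~\cite[Chapter~8]{Bremaud} for the first two, Meyn and Tweedie~\cite{MT} for the third, and Ethier and Kurtz~\cite[Chapter~6]{EK} for the last.
\begin{itemize}
\item[(F1)] The process is ergodic if and only if some probability $\pi$ satisfies $\av{\pi}{Gf}=0$ for all finitely supported $f$. In that case $\pi$ is unique, is stationary, and charges every state.
\item[(F2)] If the process is ergodic and $h\ge0$, then $t^{-1}\int_0^th(U(v))\,dv\to\av{\pi}{h}$ almost surely. If it is not ergodic, the fraction of time spent in any finite set tends to $0$ almost surely.
\item[(F3)] (Foster's criterion.) If $V\geq0$ tends to infinity at infinity and $GV\le-\varepsilon<0$ outside a finite set, then the process is ergodic.
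\item[(F4)] In any non-explosive Markov jump process, consider a set of transitions with total rate $h(u)$ at state $u$. The number of these transitions up to time $t$ can be represented as $\mathcal P(\int_0^th(U(v))\,dv)$, where $\mathcal P$ is a Poisson process of rate one.
\end{itemize}
In the ergodic case, integrating~\eqref{eq:Dynkin} against $\pi$ gives
\begin{equation}\label{eq:stat}
\av{\pi}{Gf}=0\quad\text{if $f$ is Lipschitz and $f$ and $Gf$ are $\pi$-integrable.}
\end{equation}

The occupation measures of the process started from the empty state are the probabilities
\[
m_t=\frac1t\int_0^t\P_0(U(v)\in\cdot\,)\,dv,\qquad t>0.
\]

\begin{proposition}\label{prop:occ}
Suppose that $(U(t))$ is not ergodic and that $G|u|=\lambda-\nu z$ with $\lambda,\nu>0$. There is a probability $q$ on $\N$ with $\nu\av{q}{z}\le\lambda$ such that, along some sequence of times $t\to\infty$,
\begin{itemize}
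\item[(i)] $m_t(z=k)\to q(k)$ for every $k\in\N$;
\item[(ii)] $\av{m_t}{h}\to0$ for every function $h$ on $\N^d$ that vanishes at infinity;
\item[(iii)] $\av{m_t}{Gf}\to0$ for every bounded function $f$.
\end{itemize}
\end{proposition}

\begin{proof}
Formula~\eqref{eq:Dynkin} with $f(u)=|u|$ gives $\lambda-\nu\av{m_t}{z}=\E_0|U(t)|/t\ge0$. The laws of $z$ under $m_t$ are therefore tight. Take for $q$ a limit point as $t\to\infty$; Fatou's lemma gives $\nu\av{q}{z}\le\lambda$. Point~(ii) follows from (F2) and bounded convergence. Point~(iii) follows on dividing~\eqref{eq:Dynkin} by $t$.
\end{proof}

\section{The Saturated Systems}\label{sec:sat}

The \emph{throughput} of either system below is defined as the stationary mean of $\nu z$ if the system is ergodic, and as $+\infty$ if it is not.

\subsection*{The Last Queue}
For $\mu>0$, let $(Z(t))$ be the birth-and-death process with generator
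\[
Q^Zf(z)=\mu(z\vee1)[f(z+1)-f(z)]+\nu z[f(z-1)-f(z)],
\]
and let $\lambda^*$ be its throughput. With $\rho=\mu/\nu$, the balance equations
\[
\mu(z\vee1)\pi^Z(z)=\nu(z+1)\pi^Z(z+1),\qquad z\in\N,
\]
say that $\pi^Z(z)$ is proportional to $\rho^z/(z\vee1)$. So $\lambda^*=+\infty$ if $\mu\ge\nu$. If $\mu<\nu$, the process is ergodic and
\begin{equation}\label{eq:lambda*}
\lambda^*=\nu\av{\pi^Z}{z}=\mu\av{\pi^Z}{z\vee1}=\frac{\mu}{(1-\rho)(1-\log(1-\rho))}.
\end{equation}

The next bound uses the same coupling as~\cite[Section~4]{LRS}.

\begin{proposition}[Coupling]\label{prop:coupling}
Suppose that the last coordinate $U_d$ of $(U(t))$ jumps down at rate $\nu z$ and up at rate at most $\mu(z\vee1)$, where $\mu<\nu$. Then the number $B(t)$ of its upward jumps by time $t$ satisfies $\limsup_{t\to\infty}B(t)/t\le\lambda^*$ almost surely.
\end{proposition}

\begin{proof}
Start with $Z(0)=U_d(0)$. While $U_d<Z$, let the two processes move independently. While $U_d=Z$, let $Z$ copy the jumps of $U_d$ and make extra upward jumps so that its total birth rate is $\mu(Z\vee1)$. Then $Z$ has generator $Q^Z$ and $U_d\le Z$ at all times. The jump rate of $B$ is thus at most $\mu(Z\vee1)$, whose time average tends to $\lambda^*$ by (F2) and~\eqref{eq:lambda*}. The claim follows from (F4) and the law of large numbers for $\mathcal P$.
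\end{proof}

\subsection*{The Last Two Queues}
Here $\mu=\mu_2$ in the definition of $Q^Z$. Let $(X^S(t))$ be the process on $\N^2$ obtained by setting $x=\infty$ in~\eqref{eq:Q}. Its generator is
\begin{multline*}
Q^Sf(y,z)=\mu_1(y\vee1)[f(y+1,z)-f(y,z)]\\
+\mu_2(z\vee1)\ind{y>0}[f(y-1,z+1)-f(y,z)]+\nu z[f(y,z-1)-f(y,z)],
\end{multline*}
and its throughput is denoted by $\lambda^S$. Suppose that it is ergodic, with stationary distribution $\pi^S$. Applying (F1) to $f=\ind{y+z\le n}$ gives
\[
\mu_1\av{\pi^S}{(y\vee1)\ind{y+z=n}}=\nu\av{\pi^S}{z\ind{y+z=n+1}}.
\]
Summing over $n\in\N$ shows that input and output balance:
\begin{equation}\label{eq:flow}
\mu_1\av{\pi^S}{y\vee1}=\nu\av{\pi^S}{z}=\lambda^S\in(0,+\infty].
\end{equation}

\begin{proposition}\label{prop:sat}
Let $\alpha=\mu_2-\nu$.
\begin{enumerate}
\item If $\mu_1>\alpha$, then $\lambda^S=+\infty$.
\item If $\mu_1<\alpha$, then $(X^S(t))$ is ergodic.
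\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Case $(1)$.}
Let $a=\mu_2/(\mu_1-\alpha)$, $b=(1+a)\mu_2/\mu_1$ and $\ell(y,z)=y-az-b$. Since $a>0$ and $\mu_2+a\alpha=a\mu_1$,
\[
Q^S\ell\ \ge\ \mu_1y-(1+a)\mu_2(z+1)+a\nu z\ =\ \mu_1\ell .
\]
The positive part $\ell^+$ also satisfies $Q^S\ell^+\ge\mu_1\ell^+$. Indeed, $Q^S\ell^+\ge Q^S\ell$ at states where $\ell>0$, and $Q^S\ell^+\ge0$ at the other states.

Suppose that $\lambda^S<\infty$. Then the process is ergodic, and $y$ and $z$ are $\pi^S$-integrable by~\eqref{eq:flow}. So are $\ell^+$ and $Q^S\ell^+$, which grow at most linearly. As $\pi^S$ charges every state, Relation~\eqref{eq:stat} gives the contradiction
\[
0=\av{\pi^S}{Q^S\ell^+}\ge\mu_1\av{\pi^S}{\ell^+}>0.
\]

\medskip
\noindent\textit{Case $(2)$.}
Choose $c<1$ and $\beta$ with $\mu_1<\beta<c\alpha$, and choose $s$ with $\nu/\mu_2<s<1$. Put
\[
g(z)=c\log(1+z)-Ks^z .
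\]
The function $Q^Z[c\log(1+z)]$ tends to $c\alpha$ as $z\to\infty$, so it exceeds $\beta$ for all but finitely many $z$. The function $Q^Z[-s^z]$ is positive everywhere: it equals $\mu_2(1-s)$ at $z=0$ and $(1-s)(\mu_2s-\nu)zs^{z-1}$ at $z\ge1$. We can therefore fix $K>0$ so large that $Q^Zg\ge\beta$ on $\N$. Define
\[
V(y,z)=\log(1+y+z)-g(z)\ \ge\ (1-c)\log(1+y+z).
\]
A transfer between the two queues leaves $y+z$ unchanged, and $\log(1+w)\le w$, so
\[
Q^S[\log(1+y+z)]\le\frac{\mu_1(y\vee1)-\nu z}{1+y+z}\le\mu_1 .
\]
If $y\ge1$, then $Q^Sg=Q^Zg$, and hence $Q^SV\le\mu_1-\beta<0$. If $y=0$ and $z\geq 1$, then
\[
Q^SV(0,z)\le\frac{\mu_1-\nu z}{1+z}+\nu z[g(z)-g(z-1)],
\]
and the right-hand side tends to $-(1-c)\nu<0$ as $z\to\infty$. Foster's criterion (F3) applies.
\end{proof}

\section{The Single-Chunk Network}\label{sec:one}

This case shows the method in its simplest form. Given $r:\N^2\to[0,1]$, the process $(X^r(t))=(X^r_0(t),X^r_1(t))$ has generator $\Omega_r$ with transitions
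\[
(x,z)\longrightarrow
\begin{cases}
(x+1,z)&\text{at rate }\lambda,\\
(x-1,z+1)&\text{at rate }\mu\, r(x,z)(z\vee1)\ind{x>0},\\
(x,z-1)&\text{at rate }\nu z.
\end{cases}
\]
It is assumed to be irreducible, as is implicit in~\cite{LRS}. This holds, for instance, if $r(x,z)>0$ whenever $x>0$. The next statement is \cite[Propositions~4.2 and~4.3]{LRS}; recall that $\lambda^*=+\infty$ when $\mu\ge\nu$.

\begin{proposition}
If $\mu<\nu$, then $\liminf_{t\to\infty}X^r_0(t)/t\ge\lambda-\lambda^*$ almost surely, so the process is transient when $\lambda>\lambda^*$. For any $\mu$ and $\nu$, if $\lambda<\lambda^*$ and $\lim_{x\to\infty}r(x,z)=1$ for every $z$, then the process is ergodic.
\end{proposition}

\begin{proof}
The first claim follows from Proposition~\ref{prop:coupling}, since $X^r_0(t)-X^r_0(0)$ is the number of arrivals minus $B(t)$.

For the second, suppose that the process is not ergodic, and take $q$ from Proposition~\ref{prop:occ}. If $f=f(z)$ has finite support in $\N$, then
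\[
\Omega_rf-Q^Zf=\mu(z\vee1)\big(r(x,z)\ind{x>0}-1\big)[f(z+1)-f(z)]
\]
vanishes at infinity in $\N^2$. Points (i), (ii) and (iii) give in turn
\[
\av{q}{Q^Zf}=\lim\av{m_t}{Q^Zf}=\lim\av{m_t}{\Omega_rf}=0 .
\]
By (F1), $(Z(t))$ is ergodic and $q=\pi^Z$. Hence $\lambda\ge\nu\av{q}{z}=\lambda^*$.
\end{proof}

\section{The Two-Chunk Network}\label{sec:two}

Let $(X(t))=(X_0(t),X_1(t),X_2(t))$ be the irreducible process with transitions~\eqref{eq:Q}, and let $Q$ be its generator. In this section $Q^Z$ and $\lambda^*$ are taken with $\mu=\mu_2$.

\begin{proposition}[Capacity]\label{prop:capacity}
For all positive values of the parameters, $(X(t))$ is ergodic if $\lambda<\min(\lambda^S,\lambda^*)$ and transient if $\lambda>\min(\lambda^S,\lambda^*)$.
\end{proposition}

\begin{proof}
\textit{Ergodicity.}
Suppose that $(X(t))$ is not ergodic, and apply Proposition~\ref{prop:occ}. After passing to a further subsequence, the limits
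\[
p(j,k)=\lim m_t(y=j,\,z=k)
\]
exist for all $(j,k)\in\N^2$. Put
\[
p^*(k)=q(k)-\sum_{j\ge0}p(j,k).
\]
This is the mass that escapes to $y=\infty$, and it is non-negative by Fatou's lemma. If $\theta$ is the total mass of $p$, then $p^*$ has total mass $1-\theta$. We show that $p$ and $p^*$ are invariant for the two saturated systems.

First let $f=f(y,z)$ have finite support in $\N^2$. Then $Q^Sf$ has finite support in $\N^2$, and
\[
Q^Sf-Qf=\mu_1(y\vee1)[f(y+1,z)-f(y,z)]\ind{x=0}
\]
has finite support in $\N^3$. By (ii) and (iii),
\[
\av{p}{Q^Sf}=\lim\av{m_t}{Q^Sf}=\lim\av{m_t}{Qf}=0 .
\]
By (F1), either $\theta=0$, or $(X^S(t))$ is ergodic and $p=\theta\pi^S$.

Next let $f=f(z)$ have finite support in $\N$. Then $Qf=Q^Sf=Q^Zf-h$, where $Q^Zf$ has finite support in $\N$ and
\[
h(y,z)=\mu_2(z\vee1)[f(z+1)-f(z)]\ind{y=0}
\]
has finite support in $\N^2$. By (iii), (i) and the definitions of $p$ and $p^*$,
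\[
0=\lim\av{m_t}{Qf}=\av{q}{Q^Zf}-\av{p}{h}=\av{p^*}{Q^Zf}+\av{p}{Q^Sf}.
\]
The last term vanishes by~\eqref{eq:stat}, because $p$ is zero or a multiple of $\pi^S$, and $f$ and $Q^Sf$ are bounded. So $\av{p^*}{Q^Zf}=0$. By (F1), either $\theta=1$, or $(Z(t))$ is ergodic and $p^*=(1-\theta)\pi^Z$.

With the convention $0\cdot\infty=0$, we conclude that
\[
\lambda\ge\nu\av{q}{z}=\nu\av{p}{z}+\nu\av{p^*}{z}=\theta\lambda^S+(1-\theta)\lambda^*\ge\min(\lambda^S,\lambda^*).
\]

\medskip
\noindent\textit{Transience for $\lambda>\lambda^*$.}
Here $\lambda^*$ is finite, so $\mu_2<\nu$. The increment of $X_0+X_1$ over $[0,t]$ is the number of arrivals minus the number of upward jumps of $X_2$. By Proposition~\ref{prop:coupling}, it tends to infinity almost surely.

\medskip
\noindent\textit{Transience for $\lambda>\lambda^S$.}
Here $\lambda^S$ is finite, so $(X^S(t))$ is ergodic. Start it at $(0,0)$, let $A(t)$ count the upward jumps of its first coordinate, and let $(N(t))$ be an independent Poisson process of rate $\lambda$. By (F2), (F4) and~\eqref{eq:flow},
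\[
\frac{N(t)-A(t)}{t}\longrightarrow\lambda-\lambda^S>0\quad\text{almost surely.}
\]
So there is an integer $k$ such that, with positive probability, $k+N(t)-A(t)$ stays positive forever and tends to infinity. Until its first coordinate hits $0$, the process $(k+N(t)-A(t),X^S(t))$ has the transitions~\eqref{eq:Q}. Hence $\P_{(k,0,0)}(X_0(t)\to\infty)>0$, and $(X(t))$ is transient by irreducibility.
\end{proof}

The main theorem of~\cite{LRS} follows. Its first case now also includes $\mu_2=\nu$.

\begin{theorem}\label{thm:main}
Let $(X(t))$ be the two-chunk network with parameters $\lambda,\mu_1,\mu_2,\nu>0$.
\begin{enumerate}
\item If $\mu_1>\mu_2-\nu\ge0$, the network is ergodic for every $\lambda$.
\item If $\mu_2-\nu>\mu_1$, the saturated system $(X^S(t))$ is ergodic. With $\lambda^S=\nu\av{\pi^S}{z}\in(0,+\infty]$, the network is ergodic when $\lambda<\lambda^S$ and transient when $\lambda>\lambda^S$.
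\item If $\nu>\mu_2$, the network is ergodic when $\lambda<\lambda^*$ and transient when $\lambda>\lambda^*$, where
\[
\lambda^*=\frac{\mu_2}{(1-\mu_2/\nu)(1-\log(1-\mu_2/\nu))}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In cases (1) and (2), $\mu_2\ge\nu$ and so $\lambda^*=+\infty$. In cases (1) and (3), $\mu_1>\mu_2-\nu$ and so $\lambda^S=+\infty$ by Proposition~\ref{prop:sat}(1). The ergodicity of $(X^S(t))$ in case (2) is Proposition~\ref{prop:sat}(2), and the formula in case (3) is~\eqref{eq:lambda*}. Thus $\min(\lambda^S,\lambda^*)$ equals $+\infty$, $\lambda^S$ and $\lambda^*$ in the three cases, and Proposition~\ref{prop:capacity} gives the result.
\end{proof}

\end{document}
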